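\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\ul}[1]{\underline{#1}}
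\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title[Quasi-valuations for arbitrary path models]{Quasi-valuations on Schubert varieties for arbitrary Littelmann path models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller showed that certain standard Lakshmibai-Seshadri-tableaux are the values of a quasi-valuation on the multihomogeneous coordinate ring of a Schubert variety. These tableaux form path models generated by concatenations of dominant straight lines. We prove the same statement for the path model generated by an arbitrary dominant path, in all symmetrizable Kac-Moody types and in every characteristic. The values form a fan of saturated monoids, and the associated graded algebra is reduced and Cohen-Macaulay. One basis is adapted to all these quasi-valuations at once.
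\end{abstract}

\maketitle

\section{Introduction}

A standard monomial theory describes the coordinate ring of a Schubert variety by a basis indexed by tableaux. The first one is due to Hodge. Lakshmibai, Musili and Seshadri treated the classical groups, and Littelmann~\cite{Lit98} all symmetrizable Kac-Moody groups. In this generality the index sets come from the path model~\cite{Lit94,Lit95}, which allows a great deal of choice: \emph{every} piecewise linear path $\eta$ from the origin to a weight $\lambda$ inside the dominant chamber generates a set of paths $\BB(\eta)$ which counts the weights of $V(\lambda)$. A subset $\BB(\eta)_\tau$ does the same for the Demazure module $V(\lambda)_\tau$. The straight line generates the Lakshmibai-Seshadri-paths (LS-paths), and a concatenation of dominant straight lines generates the standard LS-tableaux. Other paths give the non-standard components of the crystal of LS-tableaux, for instance the words with a fixed recording tableau.

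For LS-paths and standard LS-tableaux there is an explanation in terms of filtrations. Chiriv\`i, Fang and Littelmann~\cite{CFL1,CFL2,CFL3} showed that the Schubert subvarieties of $X_\tau\subseteq\PP(V(\lambda)_\tau)$ form a Seshadri stratification whose quasi-valuation has the LS-paths as its values. M\"uller~\cite{Mue1,Mue2} considered the multihomogeneous coordinate ring $R$ of the embedding
\[
X_\tau\hookrightarrow\prod_{k=1}^m\PP(V(\lambda_k)_\tau)
\]
for a simple group in characteristic zero. His main theorem \cite[Proposition 9.5, Theorem 12.2]{Mue2} attaches to each \emph{$\tau$-standard} index poset $\mathcal I$ a quasi-valuation on $R$ with at most one-dimensional leaves, whose values are the $\tau$-standard LS-tableaux of type $(\ul\lambda,\mathcal I)$. Both constructions use that the directions of the generating path are dominant, since these directions supply the extremal functions. So one may ask:

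\vskip 8pt\noindent
\textbf{Question}. Which path models are the value sets of quasi-valuations on $R$?
\vskip 8pt

We show that all of them are. Let $\eta_1,\dots,\eta_m$ be arbitrary dominant paths ending in $\lambda_1,\dots,\lambda_m$, and put $\eta_{\ul d}=d_1\eta_1*\dots*d_m\eta_m$. The directions of these paths need not be dominant and their turning points need not be integral. The \emph{tableau} of a path $\pi\in\BB(\eta_{\ul d})_\tau$ records, for each straight segment of $\eta_{\ul d}$, how long $\pi$ runs in each direction during this segment. These are the coordinates used in \cite{CFL2,Mue2}.

\vskip 8pt\noindent
\textbf{Theorem} (Theorems~\ref{thm:main} and~\ref{thm:fan}). In every symmetrizable Kac-Moody type and over every algebraically closed field, there is a quasi-valuation on $R$ with at most one-dimensional leaves whose values in degree $\ul d$ are exactly the tableaux of the paths in $\BB(\eta_{\ul d})_\tau$. Its image is a fan of finitely generated saturated monoids, and its associated graded algebra is reduced and Cohen-Macaulay.
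\vskip 8pt

In particular, each path model gives a flat degeneration of $X_\tau$ to a reduced union of normal toric varieties. We prove the theorem for a wider class of families $\eta_{\ul d}$, which includes those attached to all index posets of~\cite{Mue2}, whether $\tau$-standard or not. For a $\tau$-standard poset we recover M\"uller's quasi-valuation (Proposition~\ref{prop:mueller}). At the other extreme, a path which touches the walls in the order of a reduced word gives a valuation, whose Newton-Okounkov body is a Nakashima-Zelevinsky polytope (Example~\ref{ex:NZ}). Thus the semi-toric degenerations of \cite{Chi00,CFL1} and toric degenerations of the kind studied in \cite{Cal02,Kav15,FN17} belong to one family, parametrized by dominant paths.

The theorem rests on an inequality which involves all path models at once. Let $\cO$ be the coordinate ring of the negative unipotent group. For an element $b$ of the crystal $\cB(\lambda)\subseteq\cB(\infty)$ let $\pi^\eta_b$ be the corresponding path in $\BB(\eta)$.

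\vskip 8pt\noindent
\textbf{Theorem} (Theorems~\ref{thm:basis} and~\ref{thm:paths}). There is a basis $(p_b)_{b\in\cB(\infty)}$ of $\cO$, compatible with the duals of all Demazure modules, with the following property. Let $\eta',\eta''$ be dominant paths ending in $\lambda',\lambda''$, and let $b'\in\cB(\lambda')$, $b''\in\cB(\lambda'')$. If $p_b$ occurs in the product $p_{b'}p_{b''}$, then
\[
\pi_b^{\eta'+\eta''}(t)\le\pi_{b'}^{\eta'}(t)+\pi_{b''}^{\eta''}(t)
\]
in the dominance order, for all times $t$.
\vskip 8pt

Section~\ref{sec:background} collects the known results which we use. In Section~\ref{sec:trunc} we study the operation which replaces an ideal of $\cO$ by the ideal generated by its elements of bounded pole order along a Schubert divisor. On suitable ideals it is described by a truncation operator on $\cB(\infty)$. Operators of this kind occur in Lusztig's work on total positivity \cite{Lus97,Lus19}. In Section~\ref{sec:rational} we pass to fractional pole orders and construct the basis. As in~\cite{CFL3}, an integrality statement is combined with a dimension count, although the proof of integrality is different. Section~\ref{sec:paths} shows that the points of a path $\pi_b^\eta$ are limits of weights of iterated truncations of $b$. The quasi-valuation is constructed in Section~\ref{sec:qv} and its fan of monoids in Section~\ref{sec:fan}. Section~\ref{sec:examples} contains the examples.

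A different geometric meaning of general path models, in the affine Grassmannian of the Langlands dual group, was given by Baumann, Gaussent and Littelmann~\cite{BGL}. R\"ohrich~\cite{Roe26} studies the base change between the canonical basis and bases indexed by paths.

We do not claim that our quasi-valuations come from Seshadri stratifications. They are described by explicit ideals instead (Proposition~\ref{prop:intrinsic}). We also do not know whether $(p_b)$ can always be chosen to be the dual canonical basis.

\section{Background and notation}\label{sec:background}

Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra with linearly independent simple roots $\alpha_i$, Weyl group $W$, weight lattice $\Lambda$ and fundamental weights $\omega_i$, and put $\rho=\sum_i\omega_i$. Let $\K$ be an algebraically closed field. For $\mu,\nu\in\Lambda_\Q$ we write $\mu\le\nu$ if $\nu-\mu\in\sum_i\Q_{\ge0}\alpha_i$. The height on the root lattice is denoted by $\hgt$, and $x_+=\max(x,0)$. A map on a rational cone is \emph{piecewise linear} if the cone is a finite union of closed rational polyhedral cones on which the map is linear.

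A \emph{quasi-valuation} on a $\K$-algebra $R$ without zero divisors is a map $\cV$ from $R\setminus\set0$ to a totally ordered abelian group, which is invariant under non-zero scalars and satisfies $\cV(g+h)\ge\min(\cV(g),\cV(h))$ and $\cV(gh)\ge\cV(g)+\cV(h)$. We put $\cV(0)=\infty$. The \emph{leaves} are the spaces $\set{\cV\ge y}/\set{\cV>y}$, and their direct sum is the algebra $\gr_\cV R$.

\subsection{Crystals}
Let $\cB=\cB(\infty)$, with highest element $u$, the usual structure maps $\tilde e_i,\tilde f_i,\varepsilon_i,\varphi_i$, and their conjugates $\tilde e_i^*,\tilde f_i^*,\varepsilon_i^*$ under Kashiwara's involution $*$. We write $|b|=-\wt b$ and $\cB^\beta=\set{b\mid |b|=\beta}$. On a tensor product $b_1\otimes b_2$ the operator $\tilde f_i$ acts on $b_1$ if $\varphi_i(b_1)>\varepsilon_i(b_2)$, and on $b_2$ otherwise. The following facts are due to Kashiwara \cite{Kas93,Kas95,Kas96}.

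\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For $\lambda\in\Lambda$ dominant, the crystal of $V(\lambda)$ is the subset
\[
\cB(\lambda)=\set{b\in\cB\mid\varepsilon_i^*(b)\le\langle\lambda,\alpha_i^\vee\rangle\text{ for all }i}.
\]
It has the same functions $\varepsilon_i$ as $\cB$, while $\varphi_i$ is increased by $\langle\lambda,\alpha_i^\vee\rangle$.

\item\label{C2} Put $n=\varepsilon_i^*(b)$ and $b_0=(\tilde e_i^*)^nb$. Then $b\mapsto b_0\otimes b_i(-n)$ is a strict embedding of $\cB$ into its tensor product with the $i$-th elementary crystal. Thus $\varphi_i(b)=\max(\varphi_i(b_0)-2n,-n)$. If $j\ne i$ or $\varphi_i(b_0)>n$, then $\tilde f_j$ acts on $b_0$ and keeps $n$. Otherwise it keeps $b_0$ and raises $n$ by one.

\item\label{C3} An \emph{infinite word} is a sequence $(i_1,i_2,\dots)$ in which each index occurs infinitely often. The \emph{string} $\str b=(x_1,x_2,\dots)$ is given by $x_1=\varepsilon_{i_1}(b)$, $x_2=\varepsilon_{i_2}(\tilde e_{i_1}^{x_1}b)$, and so on. It has finite support and determines $b$. We put $\str^*b=\str(b^*)$ and compare strings lexicographically. If the word begins with a reduced word $(i_1,\dots,i_r)$ of $\tau\in W$, then the Demazure crystal $\cB_\tau$ consists of the elements with $x_k=0$ for $k>r$. One has $\cB_\tau^*=\cB_{\tau^{-1}}$. We put $\cB(\lambda)_\tau=\cB(\lambda)\cap\cB_\tau$.

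\item\label{C4} For $N\in\N$ there is a map $b\mapsto Nb$ on $\cB$ with $Nu=u$, $N(\tilde f_ib)=\tilde f_i^N(Nb)$ and $\varepsilon_i(Nb)=N\varepsilon_i(b)$. Hence $\str(Nb)=N\str b$, and every element whose string is divisible by $N$ has the form $Nb$.
\end{enumerate}

\subsection{The dual canonical basis}
Let $(\sG(b))_{b\in\cB}$ be the dual canonical basis of $U_q^-(\mathfrak g)$, and let $\cO_q$ be its $\Z[q^{\pm1}]$-span. This is an algebra, graded by $\deg\sG(b)=|b|$. Its specialization $\cO$ at $q=1\in\K$ is the commutative coordinate ring of the (pro-)unipotent group $U^-$. For $S\subseteq\cB$ let $\cO_q(S)$ and $\cO(S)$ be the spans of the $\sG(b)$ with $b\in S$. We put $\cO^\beta=\cO(\cB^\beta)$. A basis vector \emph{occurs} in an element if its coefficient is non-zero.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The additive involution $g\mapsto\overline g$ of $\cO_q$ with $\overline{q^k\sG(b)}=q^{-k}\sG(b)$ satisfies $\overline{gh}\in q^\Z\,\overline h\,\overline g$ for homogeneous $g,h$ (see \cite[Section 3]{Kim12}).

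\item\label{G2} Let $x=\sG(\tilde f_iu)$, $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $k=\varepsilon_i^*(b)$. Then
\[
q_i^{k}\,\sG(b)\,x=\sG(\tilde f_i^*b)+\sum_{\varepsilon_i^*(b')\le k}z_{b'}\sG(b')\qquad\text{with }z_{b'}\in q\Z[q]
\]
(\cite[Proposition 2.2]{Kas12}, see also \cite[Section 2.2]{Kim15}).

\item\label{G3} For every infinite word and all $b',b''$ there is an element $b$ with $\str b=\str b'+\str b''$. The coefficient of $\sG(b)$ in $\sG(b')\sG(b'')$ is a power of $q$, and all other terms have smaller strings. The same holds for $\str^*$. This is a consequence of the Leibniz rule for the skew derivations of $U_q^-(\mathfrak g)$ (see \cite{BZ93,Cal02}). In particular, all terms of the product satisfy $\varepsilon_i^*\le\varepsilon_i^*(b')+\varepsilon_i^*(b'')$, the ring $\cO$ is a domain, and $\sG(Nb)$ has coefficient $1$ in $\sG(b)^N\in\cO$.

\item\label{G4} The space $\cO(\cB\setminus\cB_\tau)$ is an ideal, and the dual of the Demazure module over $\K$ is $V(\lambda)_\tau^*=\cO(\cB(\lambda))/\cO(\cB(\lambda)\setminus\cB_\tau)$ (see \cite{Kas93}).
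\end{enumerate}

We fix $\tau\in W$ and dominant weights $\ul\lambda=(\lambda_1,\dots,\lambda_m)$, and we write $\ul d\cdot\ul\lambda=\sum_kd_k\lambda_k$. The multihomogeneous coordinate ring of $X_\tau$ is
\[
R=\bigoplus_{\ul d\in\N_0^m}V(\ul d\cdot\ul\lambda)_\tau^*,
\]
with the product induced by $\cO$. See \cite[Lemma 8.1]{Mue2}, and \cite{Mat88,Lit98} for arbitrary $\mathfrak g$ and $\K$.

\subsection{Path models}
A \emph{path} is a continuous map $\pi:[0,T]\cap\Q\to\Lambda_\Q$ with $\pi(0)=0$ and $\pi(T)\in\Lambda$, which consists of finitely many affine pieces with rational end times. It is \emph{dominant} if its image lies in the dominant chamber. The straight path to $\mu$ is denoted by $\pi_\mu$, and $N\pi$ is the path $t\mapsto N\pi(t)$. For a fixed index $i$ put
\[
L(t)=\min_{t'\ge t}\,\langle\pi(t'),\alpha_i^\vee\rangle-\min_{t'\ge 0}\,\langle\pi(t'),\alpha_i^\vee\rangle.
\]
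The powers of Littelmann's root operator $f_i$ are given by
\begin{equation}\label{eq:root}
(f_i^x\pi)(t)=\pi(t)-\min(x,L(t))\,\alpha_i\qquad\text{for }0\le x\le L(T),
\end{equation}
and they vanish for $x>L(T)$. For $x=1$ this is the definition \cite{Lit95,Lit96}, and applying $f_i$ replaces $L$ by $(L-1)_+$. The operators commute with weakly monotone reparametrizations.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Let $\eta$ be a dominant path ending in $\lambda$, and let $\BB(\eta)$ be the set of paths obtained from it by the operators $f_i$. There is a unique isomorphism of crystals $\cB(\lambda)\to\BB(\eta)$, $b\mapsto\pi_b^\eta$ (\cite[Theorem 7.1]{Lit95} together with \cite{Kas96} or \cite{Jos95}). We denote the image of $\cB(\lambda)_\tau$ by $\BB(\eta)_\tau$.

\item\label{P2} For any $\mu\in\Lambda$, dominant or not, the set of LS-paths of class $\mu$ contains $\pi_\mu$ and is stable under the root operators. The successive directions of such a path lie in $W\mu$ and increase in the order $\le$. On concatenations of LS-paths the minimum of $\langle\pi(\cdot),\alpha_i^\vee\rangle$ is the integer $-\varepsilon_i(\pi)$, and the root operators act by the tensor product rule \cite[Sections 2 and 4]{Lit95}.
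\end{enumerate}

By \eqref{eq:root} we have $\pi_{Nb}^{N\eta}=N\pi_b^\eta$. The same formula shows that, for fixed $b$ and $\lambda$, the path $\pi_b^\eta$ depends continuously on $\eta$ for uniform convergence.

\section{Truncations of crystals and ideals}\label{sec:trunc}

\begin{definition}
For $c\in\N_0$ the \textbf{truncation} $\tr_{i,c}:\cB\to\cB$ sends $b$ to $(\tilde e_i^*)^kb$, where $k=(\varepsilon_i^*(b)-c)_+$. For any finite word $\ul i=(i_1,\dots,i_l)$ and $\ul c\in\N_0^l$ we put
\[
\kappa_{\ul i}(b,\ul c)=\big|\tr_{i_1,c_1}\cdots\tr_{i_l,c_l}(b)\big|.
\]
\end{definition}

\begin{lemma}\label{lem:formula}
We have $\varepsilon_i^*(Nb)=N\varepsilon_i^*(b)$ and $\tr_{i,Nc}(Nb)=N\tr_{i,c}(b)$. In particular $\str^*(Nb)=N\str^*b$, and the rule $\kappa_{\ul i}(b,\ul c)=\frac1N\kappa_{\ul i}(Nb,N\ul c)$ extends $\kappa_{\ul i}$ to all $\ul c\in\Q_{\ge0}^l$. For fixed $b$, the orthant $\Q_{\ge0}^l$ is a finite union of closed rational polyhedra on which $\kappa_{\ul i}(b,\cdot)$ is affine.
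\end{lemma}
\begin{proof}
Let $(x_1,x_2,\dots)$ be the string of $b$ for an infinite word $(j_1,j_2,\dots)$. By iterating the $*$-conjugate of \ref{C2}, as in \cite{NZ97}, the operators $\tilde e_i^*$ are computed by the tensor product rule on $\cdots\otimes b_{j_2}(-x_2)\otimes b_{j_1}(-x_1)$. On the product of the factors in positions $\ge k$, the function $\varepsilon_i$ has the value
\[
E_k=\max_{n\ge k,\ j_n=i}\Big(x_n+\sum_{n'>n}\langle\alpha_{j_{n'}},\alpha_i^\vee\rangle x_{n'}\Big).
\]
So $\varepsilon_i^*(b)=E_1$. The raising operator acts in a position $\ge k$ exactly when $E_k=E_1$. If we apply it until $E_1\le c$, it therefore acts $(E_k-c)_+$ times in these positions. Hence the string of $\tr_{i,c}(b)$ has the entries
\[
x_k-(E_k-c)_++(E_{k+1}-c)_+ .
\]
This map does not enlarge the support, and it is piecewise linear in $c$ and the string. All statements follow.
\end{proof}

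We call a subset $S\subseteq\cB$ \emph{closed} if $\cO_q(S)$ is a two-sided ideal.

\begin{proposition}\label{prop:key}
Let $S$ be closed, let $S'=\tr_{i,c}^{-1}(S)$, and let $M$ be the span in $\cO_q$ of all $\sG(b)$ with $b\in S$ and $\varepsilon_i^*(b)\le c$. Then
\[
\cO_q(S')=M\cO_q=\cO_qM.
\]
In particular, $S'$ is closed.
\end{proposition}
\begin{proof}
Put $x=\sG(\tilde f_iu)$, $F_k=\cO_q(\set{b\mid\varepsilon_i^*(b)\le k})$ and $M_k=\cO_q(S')\cap F_k$. Then $M=M_c=\cO_q(S)\cap F_c$, and $F_kF_{k'}\subseteq F_{k+k'}$ by \ref{G3}. We show by induction on $k\ge c$ that
\begin{equation}\label{eq:step}
M_{k+1}=M_k+M_kx=M_k+xM_k.
\end{equation}
First we claim that
\begin{equation}\label{eq:cut}
(M_k+M_kx+xM_k)\cap F_k=M_k.
\end{equation}
For $k=c$ this holds because $\cO_q(S)$ is a two-sided ideal. For $k>c$ the induction hypothesis gives $xM_k=xM_{k-1}+xM_{k-1}x\subseteq M_k+M_kx$. If $g\in M_k$ and $gx\in F_k$, then $g\in M_{k-1}$ by \ref{G2}, and so $gx\in M_k$. This proves \eqref{eq:cut}. It implies that $M_{k-1}x$ and $xM_{k-1}$ lie in $M_k$.

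Now let $b\in S'$ with $\varepsilon_i^*(b)=k$, and expand $y=q_i^k\sG(b)x$ as in \ref{G2}. By \ref{G1} we have $\overline y\in q^\Z x\sG(b)$. Hence \eqref{eq:cut} gives
\[
y-\overline y=\sum_{\varepsilon_i^*(b')\le k}\big(z_{b'}(q)-z_{b'}(q^{-1})\big)\sG(b')\in M_k.
\]
Since $z_{b'}\in q\Z[q]$, a coefficient on the right vanishes only if $z_{b'}=0$. So all $b'$ with $z_{b'}\ne0$ lie in $S'$, and
\[
y\equiv\overline y\equiv\sG(\tilde f_i^*b)\pmod{M_k}.
\]
As $k\ge c$, the operator $\tilde f_i^*$ maps the elements of $S'$ with $\varepsilon_i^*=k$ bijectively onto those with $\varepsilon_i^*=k+1$. This proves \eqref{eq:step}.

We conclude that $\cO_q(S')=\sum_{n\ge0}Mx^n=\sum_{n\ge0}x^nM$. In the case $S=\cB$, $c=0$ this reads $\cO_q=\sum_nF_0x^n=\sum_nx^nF_0$. Since $MF_0=M=F_0M$, the proposition follows.
\end{proof}

\begin{corollary}\label{cor:integral}
Let $\ul c',\ul c''\in\N_0^l$. If $\sG(b)$ occurs in $\sG(b')\sG(b'')$, then
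\[
\kappa_{\ul i}(b,\ul c'+\ul c'')\ge\kappa_{\ul i}(b',\ul c')+\kappa_{\ul i}(b'',\ul c'').
\]
\end{corollary}
\begin{proof}
Consider triples of closed sets with $\cO_q(S')\cO_q(S'')\subseteq\cO_q(S)$. This property passes to the preimages of $S',S'',S$ under $\tr_{i,c'}$, $\tr_{i,c''}$ and $\tr_{i,c'+c''}$. Indeed, the three spaces in Proposition~\ref{prop:key} satisfy $M'M''\subseteq M$ by \ref{G3}, so $(\cO_qM')(M''\cO_q)\subseteq\cO_qM\cO_q$.

The sets $S_\beta=\set{b\mid|b|\ge\beta}$ are closed, and $S_{\beta'},S_{\beta''},S_{\beta'+\beta''}$ form such a triple. We take $\beta'=\kappa_{\ul i}(b',\ul c')$ and $\beta''=\kappa_{\ul i}(b'',\ul c'')$ and pass to preimages $l$ times.
\end{proof}

\begin{remark}\label{rem:ideals}
The space $\cO(\set{b\mid\varepsilon_i^*(b)\le c})$ consists of the functions on $U^-$ of degree at most $c$ on each coset $gU_{-\alpha_i}$ of the root subgroup \cite[Theorem 7]{Kas91}. In finite type, these are the functions on the open cell of the flag variety with a pole of order at most $c$ along the $i$-th opposite Schubert divisor. For an ideal $J\subseteq\cO$ let $T_{i,c}J$ be the ideal generated by the elements of $J$ in this space. By Proposition~\ref{prop:key}, the ideal
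\[
J(\ul i,\ul c,\beta)=T_{i_l,c_l}\cdots T_{i_1,c_1}\Big(\bigoplus_{\beta'\ge\beta}\cO^{\beta'}\Big)
\]
is spanned by the $\sG(b)$ with $\kappa_{\ul i}(b,\ul c)\ge\beta$. Here $\beta$ may be rational. The definition of this ideal does not involve a basis.
\end{remark}

\section{Rational truncations and the adapted basis}\label{sec:rational}

A path passes through non-integral points, so we need Corollary~\ref{cor:integral} for rational parameters. This is where we may have to change the basis.

Fix an infinite word $(j_1,j_2,\dots)$ and positive real numbers $\theta_0,\theta_1,\dots$ which together with $1$ are linearly independent over $\Q$. Given a word $\ul i$ of length $l$, a rational number $\epsilon>0$, and the linear form $\chi$ which takes the coefficient of one simple root, we put
\[
D(b,\ul c)=\chi\big(\kappa_{\ul i}(b,\ul c)\big)+\epsilon\sum_{k\ge0}\theta_k\hgt\big|\tr_{j_k,0}\cdots\tr_{j_1,0}(b)\big|\qquad(b\in\cB,\ \ul c\in\Q_{\ge0}^l).
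\]
The sum is finite and only serves to break ties. The number $D(b,\ul c)$ determines the heights in this sum, hence $\str^*b$. So $D(\cdot,\ul c)$ is injective for each $\ul c$. By Lemma~\ref{lem:formula} we have $D(Nb,N\ul c)=ND(b,\ul c)$.

For integral $\ul c$ and $g\in\cO\setminus\set0$, let $v(g,\ul c)$ be the minimum of $D(b,\ul c)$ over all $b$ such that $\sG(b)$ occurs in $g$. Let $\ini(g,\ul c)\in\cB$ be the unique element at which it is attained. We put $v(0,\ul c)=\infty$. Corollary~\ref{cor:integral} gives, for integral parameters,
\begin{equation}\label{eq:super}
v(gh,\ul c'+\ul c'')\ge v(g,\ul c')+v(h,\ul c'').
\end{equation}

\begin{lemma}\label{lem:v}
For integral $\ul c$ we have $\ini(g^N,N\ul c)=N\ini(g,\ul c)$. Hence the rule $v(g,\ul c)=\frac1Nv(g^N,N\ul c)$ extends $v$ to rational $\ul c$. The extension satisfies \eqref{eq:super} and
\[
v(g+h,\ul c)\ge\min(v(g,\ul c),v(h,\ul c)),
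\]
and it is concave in $\ul c$.
\end{lemma}
\begin{proof}
Let $b=\ini(g,\ul c)$ and write $g=z\sG(b)+h$ with $v(h,\ul c)>D(b,\ul c)$. By \eqref{eq:super}, the value of $v(\cdot,N\ul c)$ is at least $D(Nb,N\ul c)$ on $\sG(b)^N$, and it is larger than this number on $g^N-z^N\sG(b)^N$. Since $\sG(Nb)$ occurs in $\sG(b)^N$, the first claim follows.

The inequality \eqref{eq:super} extends to rational parameters by taking powers. For $k,k'\in\N$ it gives
\[
v(g^{k+k'},k\ul c+k'\ul c')\ge k\,v(g,\ul c)+k'\,v(g,\ul c'),
\]
which is the concavity. It also gives $v(g^kh^{N-k},N\ul c)\ge N\min(v(g,\ul c),v(h,\ul c))$. If $N\ul c$ is integral, the same bound follows for $(g+h)^N$.
\end{proof}

A priori the extension takes values $\frac1ND(b,N\ul c)$ with $b$ not divisible by $N$. The next proposition excludes this.

\begin{proposition}\label{prop:integrality}
Let $\ul c\in\Q_{\ge0}^l$.
\begin{enumerate}[label=(\alph*)]
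\item For each $g\in\cO^\beta\setminus\set0$ there is an element $\ini(g,\ul c)\in\cB^\beta$ such that $\ini(g^N,N\ul c)=N\ini(g,\ul c)$ whenever $N\ul c$ is integral. In particular $v(g,\ul c)=D(\ini(g,\ul c),\ul c)$.
\item On the non-zero vectors of a subspace $U\subseteq\cO^\beta$, the map $\ini(\cdot,\ul c)$ takes exactly $\dim U$ values.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $N\ul c$ be integral and $b=\ini(g^N,N\ul c)$. By Lemma~\ref{lem:v} it suffices to show for one such $N$ that $b$ is divisible by $N$. The function $\ul c'\mapsto\frac1ND(b,N\ul c')$ does not depend on $N$. By Lemma~\ref{lem:formula} it is affine on some $l$-dimensional rational simplex $\Delta\subseteq\Q_{\ge0}^l$ which has $\ul c$ as a vertex. We choose $N$ so that all vertices of $N\Delta$ are integral. The concave function $v(\sG(b),\cdot)$ agrees with $D(b,\cdot)$ at these vertices, so
\begin{equation}\label{eq:concave}
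v(\sG(b),N\ul c')\ge D(b,N\ul c')\qquad\text{for all }\ul c'\in\Delta.
\end{equation}
Write $g^N=z\sG(b)+h$ with $v(h,N\ul c)>D(b,N\ul c)$. On $N\Delta$ the concave function $v(h,\cdot)$ is bounded below by the affine interpolation of its values at the vertices. Hence
\begin{equation}\label{eq:near}
v(h,N\ul c')>D(b,N\ul c')\qquad\text{for all }\ul c'\in\Delta\text{ close to }\ul c.
\end{equation}
Since $\Delta$ has full dimension, we can choose such a point $\ul c'$ with $N'\ul c'$ integral for some $N'$ coprime to $N$.

We now compute $\ini(g^{NN'},NN'\ul c')$ in two ways. By \eqref{eq:super}, \eqref{eq:concave} and \eqref{eq:near}, the value of $v(\cdot,NN'\ul c')$ is at least $D(N'b,NN'\ul c')$ on $\sG(b)^{N'}$, and it is larger than this number on all other terms of $(z\sG(b)+h)^{N'}$. As $\sG(N'b)$ occurs in $\sG(b)^{N'}$, the result is $N'b$. By Lemma~\ref{lem:v} it is also $N\ini(g^{N'},N'\ul c')$. Thus $N'\str b$ is divisible by $N$. Then so is $\str b$, and \ref{C4} applies.

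(b) It suffices to show that the subquotients of the filtration $v(\cdot,\ul c)$ are at most one-dimensional. Suppose that $\ini(g,\ul c)=\ini(h,\ul c)=b$, and let $N\ul c$ be integral. The coefficient of $\sG(Nb)$ in $(zg+z'h)^N$ is a binary form of degree $N$ in $(z,z')$, so it has a non-trivial zero in $\K^2$. Since $D(\cdot,N\ul c)$ is injective, we have $v(zg+z'h,\ul c)>D(b,\ul c)$ at this zero.
\end{proof}

\begin{theorem}\label{thm:basis}
There is a basis $(p_b)_{b\in\cB}$ of $\cO$ with $p_b\in\cO^{|b|}$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{Ba} For all dominant $\lambda$ and all $w\in W$, the spaces $\cO(\cB(\lambda))$ and $\cO(\cB\setminus\cB_w)$ are spanned by the $p_b$ with $b\in\cB(\lambda)$ and $b\notin\cB_w$ respectively.
\item\label{Bb} If $\str b=\str b'+\str b''$ for some infinite word, then $p_b$ has coefficient $1$ in $p_{b'}p_{b''}$. The same holds for $\str^*$.
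\item\label{Bc} If $p_b$ occurs in $p_{b'}p_{b''}$, then for all words $\ul i$ and all $\ul c',\ul c''\in\Q_{\ge0}^l$ we have
\[
\kappa_{\ul i}(b,\ul c'+\ul c'')\ge\kappa_{\ul i}(b',\ul c')+\kappa_{\ul i}(b'',\ul c'').
\]
\item\label{Bd} Let $g\in\cO$ be homogeneous and $N\ul c$ integral. Then $g^N\in J(\ul i,N\ul c,N\beta)$ if and only if $g$ lies in the span of the $p_b$ with $\kappa_{\ul i}(b,\ul c)\ge\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
We work in one finite-dimensional space $\cO^\beta$ and consider two kinds of pairs $(U,S)$ of a subspace $U\subseteq\cO^\beta$ and a subset $S\subseteq\cB^\beta$.
\begin{enumerate}[label=(\roman*)]
\item $U=\cO(S)$, where $S$ is the intersection of $\cB^\beta$ with one of the sets $\cB(\lambda)$, $\cB\setminus\cB_w$, $\set{b\mid\str b\le\ul x}$ or $\set{b\mid\str^*b\le\ul x}$, for any infinite word and any $\ul x$.
\item $U=\set{g\mid v(g,\ul c)\ge t}$ and $S=\set{b\mid D(b,\ul c)\ge t}$, for any $\ul i,\chi,\epsilon,\ul c$ and $t\in\R$.
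\end{enumerate}
Every pair satisfies $\dim U=\#S$, in case (ii) by Proposition~\ref{prop:integrality}. Every pair also has the following property, for all sufficiently divisible $N$:
\begin{equation}\label{eq:type}
\text{if $g\in U$ and $\sG(Nb)$ occurs in $g^N$, then $b\in S$.}
\end{equation}
In case (i) this follows from \ref{G3} and \ref{G4}, because $\varepsilon_i^*$, $\str$ and $\str^*$ commute with $b\mapsto Nb$. In case (ii) it follows from the definition of $v$.

We claim that $\dim(U\cap U')=\#(S\cap S')$ for any two pairs. This is clear if both are of kind (i). Let $(U,S)$ be of kind (ii), with associated map $\ini(\cdot,\ul c)$. By \eqref{eq:type} this map sends $U'\setminus\set0$ into $S'$, and by Proposition~\ref{prop:integrality}(b) onto $S'$. So it maps $(U\cap U')\setminus\set0$ onto $S\cap S'$, and the claim follows.

The pairs of kind (i) include a complete flag. Lemma~\ref{lem:apartment} therefore gives a basis $(p_b)$ such that each $U$ is spanned by the $p_b$ with $b\in S$. This proves \ref{Ba}. After rescaling, $p_b-\sG(b)$ is a combination of elements with smaller string, for every word and also for $\str^*$. So \ref{Bb} follows from \ref{G3}. For homogeneous $g$ we have
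\[
\tfrac1Nv(g^N,N\ul c)=v(g,\ul c)=\min\set{D(b,\ul c)\mid p_b\text{ occurs in }g}.
\]
Let $\epsilon$ tend to $0$, for each $\chi$. Then this identity gives \ref{Bd} by Remark~\ref{rem:ideals}, and together with \eqref{eq:super} it gives \ref{Bc}.
\end{proof}

\section{Path models via truncations}\label{sec:paths}

Let $\nu\in\Lambda$ be dominant. For $b\in\cB$ choose a dominant weight $\mu$ with $b\in\cB(\nu+\mu)$. Let $\phi_\nu(b)$ be the first factor of the image of $b$ under the embedding $\cB(\nu+\mu)\to\cB(\nu)\otimes\cB(\mu)$ which sends $u$ to $u\otimes u$. It does not depend on $\mu$, because the tensor product rule involves the second factor only through the functions $\varepsilon_i$.

\begin{lemma}\label{lem:phi}
The element $\phi_\nu(b)$ is obtained from $b$ by applying the truncations $\tr_{i,\langle\nu,\alpha_i^\vee\rangle}$, cyclically in $i$, until the result no longer changes.
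\end{lemma}
\begin{proof}
The process ends in $\cB(\nu)$, where $\phi_\nu$ is the identity (take $\mu=0$). So it suffices to prove $\phi_\nu(\tr_{i,c}b)=\phi_\nu(b)$ for $c=\langle\nu,\alpha_i^\vee\rangle$. Put $\nu'=\nu+K\sum_{j\ne i}\omega_j$, with $K$ large compared to $\hgt|b|$. By the associativity of the tensor product we have $\phi_\nu\circ\phi_{\nu'}=\phi_\nu$. It remains to show $\phi_{\nu'}(b)=\tr_{i,c}(b)$.

We show by induction on the height, up to $\hgt|b|$, that the image of an element $b'$ in $\cB(\nu')\otimes\cB(K\omega_i)$ is
\[
\tr_{i,c}(b')\otimes\tilde f_i^{\,(n-c)_+}u,\qquad\text{where }n=\varepsilon_i^*(b').
\]
Write $b'=b_0\otimes b_i(-n)$ as in \ref{C2}, so that $\tr_{i,c}(b')=b_0\otimes b_i(-\min(n,c))$. We apply an operator $\tilde f_j$. If $j\ne i$, it acts on the first factor since $K$ is large. There it acts on $b_0$, as it does in $b'$.

Let $j=i$. If $n<c$, the first factor is $b'$ and has $\varphi_i\ge c-n>0$ in $\cB(\nu')$. So $\tilde f_i$ acts on it, and $\varepsilon_i^*(\tilde f_ib')\le c$. If $n\ge c$, the first factor has $\varphi_i=(\varphi_i(b_0)-c)_+$ and the second has $\varepsilon_i=n-c$. So $\tilde f_i$ acts on $b_0$ if $\varphi_i(b_0)>n$, and on the second factor otherwise. By \ref{C2} the formula holds for $\tilde f_jb'$ in each case.
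\end{proof}

A \emph{zigzag path} is a dominant path $\eta$ with times $0=t_0<\dots<t_s=T$ such that $\eta$ is affine between them and each increment $\eta(t_j)-\eta(t_{j-1})$ is dominant or antidominant. We call $\nu_j=\eta(t_j)$ its vertices.

\begin{lemma}\label{lem:zigzag}
Let $\eta$ be a zigzag path and $b\in\cB(\nu_s)$.
\begin{enumerate}[label=(\alph*)]
\item If all vertices lie in $\Lambda$, then $\pi_b^\eta(t_j)=\nu_j-|\phi_{\nu_j}\phi_{\nu_{j+1}}\cdots\phi_{\nu_s}(b)|$.
\item In general $\pi_b^\eta(t_j)=\nu_j-\kappa_{\ul i}(b,\ul c)$ for the following data. The word $\ul i$ consists of one block for each $k=j,\dots,s$, which runs sufficiently often through all indices $i$. An index $i$ in the block $k$ has the parameter $\langle\nu_k,\alpha_i^\vee\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The case $j=s$ is clear. Write $\eta=\eta'*\pi_\mu$. By \ref{P2} the path $\pi_b^\eta$ begins with a path $\pi_{b'}^{\eta'}$, and by induction on $s$ it suffices to show that $b'=\phi_{\nu_{s-1}}(b)$. If $\mu$ is dominant, this follows from \ref{P1}, \ref{P2} and the definition of $\phi_{\nu_{s-1}}$. If $\mu$ is antidominant, then every $f_i$ annihilates $\pi_\mu$. So all operators which lead from $\eta$ to $\pi_b^\eta$ act on the first factor, and $b'=b$. Also $\phi_{\nu_{s-1}}(b)=b$, since $\cB(\nu_s)\subseteq\cB(\nu_{s-1})$.

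(b) Apply (a) and Lemma~\ref{lem:phi} to $N\eta$ and $Nb$, and divide by $N$.
\end{proof}

Every dominant path $\eta$ is a uniform limit of zigzag paths with the same end point. Indeed, let $\epsilon>0$ be rational. Choose a subdivision $(t_j)$ of mesh less than $\epsilon$ such that all weights $\epsilon\rho+\eta(t_{j-1})-\eta(t_j)$ are dominant. Then join $\eta(t_{j-1})$ to $\eta(t_j)$ by two segments, which meet at time $\frac12(t_{j-1}+t_j)$ in the point $\eta(t_{j-1})+\epsilon\rho$. Any given time can be included in the subdivision.

\begin{theorem}\label{thm:paths}
Let $\eta',\eta''$ be dominant paths on the same interval, ending in $\lambda',\lambda''$. Let $b'\in\cB(\lambda')$ and $b''\in\cB(\lambda'')$, and suppose that $p_b$ occurs in $p_{b'}p_{b''}$. Then $b\in\cB(\lambda'+\lambda'')$ and
\[
\pi_b^{\eta'+\eta''}(t)\le\pi_{b'}^{\eta'}(t)+\pi_{b''}^{\eta''}(t)\qquad\text{for all }t.
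\]
\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{thm:basis}\ref{Ba} and \ref{G3}. Approximate $\eta'$ and $\eta''$ by zigzag paths $\zeta'$ and $\zeta''$ as above, using a common subdivision which contains $t$. Then $\zeta'+\zeta''$ is a zigzag path, and its vertices are the sums of the vertices of $\zeta'$ and $\zeta''$. In Lemma~\ref{lem:zigzag}(b) we can take one word $\ul i$ for $b$, $b'$ and $b''$, and the parameters depend linearly on the vertices. So the inequality for $\zeta',\zeta''$ is Theorem~\ref{thm:basis}\ref{Bc}. It passes to the limit by continuity.
\end{proof}

\section{The quasi-valuation of a path system}\label{sec:qv}

Let $\ul\gamma=(\gamma_1,\dots,\gamma_s)$ be any sequence in $\Lambda$. For $\ul n\in\Q_{\ge0}^s$ put $t_j=n_1+\dots+n_j$ and call $[t_{j-1},t_j]$ the $j$-th \emph{column}. Let $\eta(\ul n)$ be the path which has velocity $\gamma_j$ in the $j$-th column.

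\begin{definition}\label{def:system}
A \textbf{path system} for $\ul\lambda$ is a sequence $\ul\gamma$ together with a piecewise linear map $\ul n:\Q_{\ge0}^m\to\Q_{\ge0}^s$, such that for all $\ul d,\ul d'\in\N_0^m$
\begin{enumerate}[label=(\alph*)]
\item the path $\eta_{\ul d}=\eta(\ul n(\ul d))$ is dominant and ends in $\ul d\cdot\ul\lambda$;
\item $\ul n(\ul d+\ul d')\ge\ul n(\ul d)+\ul n(\ul d')$ in the lexicographic order.
\end{enumerate}
\end{definition}

Arbitrary dominant paths $\eta_1,\dots,\eta_m$ ending in $\lambda_1,\dots,\lambda_m$ define a path system with $\eta_{\ul d}=d_1\eta_1*\dots*d_m\eta_m$, up to reparametrization. Here the $\gamma_j$ are integral vectors along the segments of these paths, and $\ul n$ is linear. We allow non-linear maps in order to include M\"uller's index posets.

Fix a path system. Let $A$ be the finite set of pairs $(j,\delta)$ with $\delta=w\gamma_j$ for some $w\le\tau$. Choose a linear form $\xi:\Lambda_\Q\to\Q$ which is positive on the simple roots and, for each $j$, separates the weights $\delta$ with $(j,\delta)\in A$. We order $A$ totally by
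\[
(j,\delta)>(j',\delta')\quad:\Longleftrightarrow\quad j<j',\ \text{ or }\ j=j'\text{ and }\xi(\delta)<\xi(\delta').
\]

\begin{lemma}\label{lem:tableau}
Let $\pi\in\BB(\eta_{\ul d})_\tau$. Each velocity $\delta$ of $\pi$ in the $j$-th column satisfies $(j,\delta)\in A$, and $\pi$ runs through these pairs in decreasing order.
\end{lemma}
\begin{proof}
We have $\pi=f_{i_1}^{x_1}\cdots f_{i_r}^{x_r}\eta_{\ul d}$ for a reduced word of $\tau$. By \eqref{eq:root}, the operator $f_i^x$ either keeps the velocity at a given time or reflects it by $s_i$. This gives the first claim. If $N\ul n(\ul d)$ is integral, then $N\pi$ is a concatenation of LS-paths of classes $Nn_j\gamma_j$. So the second claim follows from \ref{P2}.
\end{proof}

\begin{definition}
The \textbf{tableau} of $\pi\in\BB(\eta_{\ul d})_\tau$ is the vector $\ul a(\pi)\in\Q_{\ge0}^A$ whose entry $a_{j,\delta}$ is the time during which $\pi$ has velocity $\delta$ in the $j$-th column. We put
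\[
\Gamma=\set{(\ul d,\ul a(\pi))\mid\ul d\in\N_0^m,\ \pi\in\BB(\eta_{\ul d})_\tau}\subseteq\Q^m\times\Q^A.
\]
\end{definition}

By Lemma~\ref{lem:tableau} a path is determined by its tableau. The \emph{shape} of $\ul a\in\Q^A$ is the vector $(\sum_\delta a_{j,\delta})_j\in\Q^s$. All tableaux of degree $\ul d$ have the shape $\ul n(\ul d)$. We order the group $\Q^m\times\Q^A$ by comparing first the degrees, then the shapes and then the vectors $\ul a$. Each comparison is lexicographic, and in the last one the largest element of $A$ comes first.

For $b\in\cB(\ul d\cdot\ul\lambda)_\tau$ and $y=(\ul d,\ul a(\pi_b^{\eta_{\ul d}}))$, let $p_y\in R_{\ul d}$ be the image of $p_b$. By \ref{G4} and Theorem~\ref{thm:basis}\ref{Ba}, the elements $p_y$ with $y\in\Gamma$ form a basis of $R$.

\begin{theorem}\label{thm:main}
For every path system, the map
\[
\cV:R\setminus\set0\to\Q^m\times\Q^A,\qquad g\mapsto\min\set{y\in\Gamma\mid p_y\text{ occurs in }g},
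\]
is a quasi-valuation with at most one-dimensional leaves. Its image is $\Gamma$, for every choice of $\xi$.
\end{theorem}
\begin{proof}
We only have to show that $y\ge y'+y''$ whenever $p_y$ occurs in $p_{y'}p_{y''}$. Let $\ul a,\ul a',\ul a''$ be the three tableaux, $\ul n,\ul n',\ul n''$ their shapes and $\pi,\pi',\pi''$ their paths. The degrees add. By Definition~\ref{def:system}(b) we may therefore assume that $\ul n=\ul n'+\ul n''$.

For $1\le j\le s$ and $x\in\Q$ consider the linear form
\[
\ell_{j,x}(\ul a)=\sum_{\delta}a_{j,\delta}\,(x-\xi(\delta))_+-\sum_{k<j}\sum_\delta a_{k,\delta}\,\xi(\delta)
\]
on $\Q^A$. By Lemma~\ref{lem:tableau} the function $\xi\circ\pi$ is convex on each column. Hence $\ell_{j,x}$ computes its Legendre transform:
\begin{equation}\label{eq:legendre}
\ell_{j,x}(\ul a(\pi))=\max_{0\le z\le n_j}\big(xz-\xi(\pi(t_{j-1}+z))\big).
\end{equation}
Let the maxima for $\pi'$ and $\pi''$ be attained at $z'$ and $z''$. Reparametrize $\eta(\ul n')$ and $\eta(\ul n'')$ on $[0,s]$, so that both run through their $k$-th column during $[k-1,k]$ and have covered the lengths $z'$ and $z''$ of their $j$-th column at time $j-\frac12$. The sum of these two paths is a reparametrization of $\eta(\ul n)$. Theorem~\ref{thm:paths} at time $j-\frac12$ gives
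\[
\pi(t_{j-1}+z'+z'')\le\pi'(t'_{j-1}+z')+\pi''(t''_{j-1}+z'').
\]
So by \eqref{eq:legendre} the vector $\ul e=\ul a-\ul a'-\ul a''$ satisfies $\ell_{j,x}(\ul e)\ge0$ for all $j$ and $x$.

If $\ul e\ne0$, let $(j,\delta)$ be the largest element of its support. For $x$ slightly larger than $\xi(\delta)$ we have $\ell_{j,x}(\ul e)=e_{j,\delta}(x-\xi(\delta))$. Hence $e_{j,\delta}>0$, which means $y>y'+y''$.
\end{proof}

The basis $(p_b)$ involved choices, but the filtration can be expressed by the ideals of Remark~\ref{rem:ideals}.

\begin{proposition}\label{prop:intrinsic}
Each space $\set{g\in R_{\ul d}\mid\cV(g)\ge y}$ is the image of a finite sum of finite intersections of spaces
\[
\set{g\in\cO^{\beta'}\cap\cO(\cB(\ul d\cdot\ul\lambda))\mid g^N\in J(\ul i,N\ul c,N\beta)},
\]
whose parameters can be chosen independently of the basis. In particular, $\cV$ does not depend on the basis in Theorem~\ref{thm:basis}.
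\end{proposition}
\begin{proof}
Write $\pi_b$ for $\pi_b^{\eta_{\ul d}}$. For $b\in\cB(\ul d\cdot\ul\lambda)_\tau$ let $S_b$ be the set of all $b'\in\cB(\ul d\cdot\ul\lambda)$ with $|b'|=|b|$ and $\pi_{b'}(t)\le\pi_b(t)$ for all $t$. By \eqref{eq:legendre} and the last step of the previous proof, $\ul a(\pi_{b'})\ge\ul a(\pi_b)$ for $b'\in S_b\cap\cB_\tau$. So the space in question is the image of a sum of spaces $\langle p_{b'}\mid b'\in S_b\rangle$.

As $\cB^{|b|}$ is finite, $S_b$ is cut out by finitely many times $t$. By Lemma~\ref{lem:zigzag} and approximation, the function $b'\mapsto\eta_{\ul d}(t)-\pi_{b'}(t)$ is a limit of functions $\kappa_{\ul i}(\cdot,\ul c)$. On a finite set, each condition $\pi_{b'}(t)\le\pi_b(t)$ is therefore equivalent to a condition $\kappa_{\ul i}(b',\ul c)\ge\beta$. Now apply Theorem~\ref{thm:basis}\ref{Bd}.
\end{proof}

\section{The fan of monoids and standard monomials}\label{sec:fan}

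Fix a reduced word $(i_1,\dots,i_r)$ of $\tau$ and view the strings of elements of $\cB_\tau$ as vectors in $\N_0^r$. Let $C\subseteq\Q_{\ge0}^{m+r}$ be the set of all non-negative rational multiples of the points $(\ul d,\str b)$ with $b\in\cB(\ul d\cdot\ul\lambda)_\tau$. This is Littelmann's string cone~\cite{Lit98b}.

\begin{lemma}\label{lem:theta}
The set $C$ is a rational polyhedral cone, and its lattice points are the points $(\ul d,\str b)$. There is an injective piecewise linear map $\Theta:C\to\Q^m\times\Q^A$ which sends $(\ul d,\str b)$ to $(\ul d,\ul a(\pi_b^{\eta_{\ul d}}))$.
\end{lemma}
\begin{proof}
A vector $\ul a\in\Q_{\ge0}^A$ defines a path, which runs through $A$ in decreasing order and has velocity $\delta$ for the time $a_{j,\delta}$. Its vertices are linear in $\ul a$. So the values of $\min(x,L)$ in \eqref{eq:root} at the vertices are piecewise linear in $(\ul a,x)$. On the segment $(j,\delta)$ this function can only increase if $\langle\delta,\alpha_i^\vee\rangle>0$. Its increment, divided by this number, is the amount which $f_i^x$ moves from the coordinate $(j,\delta)$ to the coordinate $(j,s_i\delta)$. Thus $f_i^x$ acts on tableaux by a piecewise linear map. Composing these maps according to $f_{i_1}^{x_1}\cdots f_{i_r}^{x_r}\eta_{\ul d}$ gives $\Theta$. It is injective on the points $(\ul d,\str b)$, hence on $C$.

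By \ref{P2}, a point $(\ul d,\ul x)\ge0$ lies in $C$ if and only if the following holds successively for $k=r,\dots,1$: along the path $f_{i_{k+1}}^{x_{k+1}}\cdots f_{i_r}^{x_r}\eta_{\ul d}$, the function $\langle\cdot,\alpha_{i_k}^\vee\rangle$ has minimum $0$ and final value at least $x_k$. These conditions are piecewise linear, so $C$ is a finite union of rational polyhedral cones. It is closed under addition by \ref{G3}, hence it is a rational polyhedral cone. The description of its lattice points follows from \ref{C4} and Lemma~\ref{lem:formula}.
\end{proof}

\begin{theorem}\label{thm:fan}
Let $\cV$ be the quasi-valuation of a path system.
\begin{enumerate}[label=(\alph*)]
\item The algebra $\gr_\cV R$ is finitely generated and reduced. In particular $\cV(g^N)=N\cV(g)$.
\item There is a finite rational fan $\Sigma$ with support $\Theta(C)$ such that $\cV(gh)=\cV(g)+\cV(h)$ if and only if $\cV(g)$ and $\cV(h)$ lie in a common cone. For each $\sigma\in\Sigma$ the set $\Gamma_\sigma=\Gamma\cap\sigma$ is a finitely generated monoid, saturated in the group it generates. The irreducible components of $\operatorname{Spec}\gr_\cV R$ are the normal toric varieties $\operatorname{Spec}\K[\Gamma_\sigma]$ for the maximal cones $\sigma$.
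\item The algebra $\gr_\cV R$ is Cohen-Macaulay.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $[p_y]$ be the class of $p_y$ in $\gr_\cV R$.

(a) Cover $C$ by finitely many rational polyhedral cones on which $\Theta$ is linear. If $y,y'$ are the images of lattice points of one such cone, then $[p_y][p_{y'}]=[p_{y+y'}]$ by Theorem~\ref{thm:basis}\ref{Bb}. So $\gr_\cV R$ is finitely generated by Gordan's lemma. Also $[p_y]^N=[p_{Ny}]\ne0$. An algebra graded by a totally ordered group without non-zero homogeneous nilpotents is reduced.

(b) Each minimal prime $\mathfrak p$ is homogeneous. Hence $\Gamma_{\mathfrak p}=\set{y\in\Gamma\mid[p_y]\notin\mathfrak p}$ is a finitely generated monoid. The quotient by $\mathfrak p$ is a domain with one-dimensional graded pieces, so it is isomorphic to $\K[\Gamma_{\mathfrak p}]$. Let $\sigma_{\mathfrak p}$ be the cone spanned by $\Gamma_{\mathfrak p}$. Since $[p_y]^N=[p_{Ny}]$, we have $\Gamma\cap\sigma_{\mathfrak p}=\Gamma_{\mathfrak p}$. As the algebra is reduced, a product $[p_y][p_{y'}]$ is non-zero if and only if $y,y'$ lie in a common $\Gamma_{\mathfrak p}$. In particular the cones $\sigma_{\mathfrak p}$ cover $\Theta(C)$.

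Suppose that $y,y'\in\Gamma_{\mathfrak p}$ and $y+y'\in\sigma_{\mathfrak p'}$. Then $[p_y][p_{y'}]$ is a non-zero multiple of $[p_{y+y'}]\notin\mathfrak p'$, so $y,y'\in\Gamma_{\mathfrak p'}$. Hence $\sigma_{\mathfrak p}\cap\sigma_{\mathfrak p'}$ is a face of $\sigma_{\mathfrak p}$, and the faces of these cones form a fan $\Sigma$.

It remains to show that $\Gamma_{\mathfrak p}$ is saturated. Let $Y$ be the group it generates and $y\in Y\cap\sigma_{\mathfrak p}$. Choose a rational polyhedral cone $\sigma'\subseteq\sigma_{\mathfrak p}$ of the same dimension, which contains $y$ and on which $\Theta^{-1}$ is linear. The finitely generated monoid $\Gamma_{\mathfrak p}$ contains a translate of $Y\cap\sigma_{\mathfrak p}$. This translate contains a point $y'\in\sigma'$, namely a large multiple of a relative interior point. Then $y'$ and $y+y'$ lie in $\Gamma\cap\sigma'$, so
\[
\Theta^{-1}(y)=\Theta^{-1}(y+y')-\Theta^{-1}(y')
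\]
is a lattice point of $C$. Thus $y\in\Gamma\cap\sigma_{\mathfrak p}=\Gamma_{\mathfrak p}$.

(c) We use the argument known for toric face rings (cf.\ \cite{Sta87}). Pass to real cones, and let $e=\dim C$. Then $\Theta$ is a piecewise linear homeomorphism from the convex cone $C$ onto $|\Sigma|$. So $|\Sigma|$ is an oriented $e$-manifold, whose boundary is a subfan. Let $\Sigma_k^\circ$ be the set of $k$-dimensional cones not contained in the boundary. For $\sigma\in\Sigma$ let $R_\sigma\cong\K[\Gamma_\sigma]$ be the quotient of $\gr_\cV R$ by all $[p_y]$ with $y\notin\sigma$. The projections, multiplied by incidence signs, give a complex
\[
0\to\gr_\cV R\to\bigoplus_{\sigma\in\Sigma_e^\circ}R_\sigma\to\bigoplus_{\sigma\in\Sigma_{e-1}^\circ}R_\sigma\to\cdots\to\bigoplus_{\sigma\in\Sigma_0^\circ}R_\sigma\to0.
\]
In degree $y\in\Gamma$ only the cones containing $y$ contribute. There the terms after $\gr_\cV R$ form the Borel-Moore chain complex of the interior of the tangent cone of $|\Sigma|$ at $y$. Via $\Theta$ this interior is homeomorphic to that of a convex cone, hence to $\R^e$. Its homology is spanned by the fundamental class, which is the image of $[p_y]$. So the complex is exact. Each $R_\sigma$ is Cohen-Macaulay of dimension $\dim\sigma$ by (b) and Hochster's theorem~\cite{Hoc72}. The depth lemma now shows that $\gr_\cV R$ has depth $e$, which is its dimension.
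\end{proof}

Let $\mathbb G\subseteq\Gamma$ be the union of the Hilbert bases of the monoids $\Gamma_\sigma$. For each $y\in\Gamma$ fix a decomposition $y=y_1+\dots+y_k$ into elements of $\mathbb G$ lying in one cone, and call the monomial $p_{y_1}\cdots p_{y_k}$ \emph{standard}.

\begin{corollary}
\begin{enumerate}[label=(\alph*)]
\item The standard monomials form a basis of $R$. Any monomial $p_{y_1}\cdots p_{y_k}$ is a linear combination of standard monomials of value at least $y_1+\dots+y_k$.
\item There is a flat $\N_0^m$-graded $\K[t]$-algebra with fibre $\gr_\cV R$ at $t=0$ and fibre $R$ elsewhere.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:fan}(b) the standard monomial attached to $y$ has the value $y$, which gives (a). Part (b) is the usual Rees construction for a filtration with finitely generated graded algebra (see \cite{Cal02}, \cite[Section 12]{CFL1}). One lifts finitely many defining relations of $\gr_\cV R$ to $R$, and homogenizes them with respect to an integral linear form which preserves the finitely many strict inequalities between their terms.
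\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Standard LS-tableaux}
Let $\mathfrak g$ be simple and finite-dimensional. An index poset in the sense of \cite[Section 3]{Mue2} is a graded poset $\mathcal I$ of length $m-1$ consisting of non-empty subsets of $\set{1,\dots,m}$, subject to the following condition. Put $\ul I=I$ if $I$ is a singleton, and $\ul I=\set{k\in I\mid I\setminus\set k\in\mathcal I}$ otherwise. Then one requires
\begin{equation}\label{eq:poset}
\ul J\subseteq I\ \Longrightarrow\ J\subseteq I\qquad\text{for all }I,J\in\mathcal I.
\end{equation}
Let $e_I\in\N_0^m$ be the indicator vector of $\ul I$ and $\lambda_I=e_I\cdot\ul\lambda$. An LS-tableau of type $(\ul\lambda,\mathcal I)$ has columns of shapes $\lambda_I$ along a weakly decreasing sequence in $\mathcal I$. Its degree is the sum of the corresponding vectors $e_I$.

We list the elements $I_1,\dots,I_s$ of $\mathcal I$ by weakly decreasing size and put $\gamma_j=\lambda_{I_j}$. We define $\ul n(\ul d)$ greedily: $n_j$ is the largest number such that $\ul d-\sum_{k\le j}n_ke_{I_k}$ has non-negative entries.

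\begin{proposition}\label{prop:mueller}
\begin{enumerate}[label=(\alph*)]
\item This is a path system, and $\BB(\eta_{\ul d})_\tau$ is the set of $\tau$-standard LS-tableaux of type $(\ul\lambda,\mathcal I)$ and degree $\ul d$.
\item Suppose that $\mathcal I$ is $\tau$-standard and $\operatorname{char}\K=0$. Then $A$ is the underlying set of M\"uller's Seshadri stratification, and our total order on $A$ linearizes its partial order. For this linearization, his quasi-valuation of a multihomogeneous function $g$ is the $\Q^A$-component of $\cV(g)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\ul d'\ne0$ be a remainder in the greedy procedure, and let $I\in\mathcal I$ be minimal with $\supp\ul d'\subseteq I$. Then $\ul I\subseteq\supp\ul d'$, so $I$ has not yet been treated. By \eqref{eq:poset}, every $J$ with $\ul J\subseteq\supp\ul d'$ is contained in $I$. Hence the next non-zero coefficient belongs to $I$, and all later ones to subsets of $I$. It follows that $\ul d=\sum_jn_je_{I_j}$ and that the sets with $n_j>0$ form a chain. The map $\ul n$ is piecewise linear. As $\ul n(\ul d)$ is the lexicographically largest non-negative solution of this equation, Definition~\ref{def:system}(b) holds.

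The first member $I$ of any weakly decreasing sequence of degree $\ul d$ satisfies $\ul I\subseteq\supp\ul d\subseteq I$, and by \eqref{eq:poset} this determines $I$. So the sequence is unique, and $\eta_{\ul d}$ is the concatenation of the paths $\pi_{\lambda_I}$ along it. The claim is now Littelmann's description of $\tau$-standard tableaux (\cite{Lit96}, see \cite[Proposition 4.3]{Mue2}).

(b) M\"uller's poset consists of the pairs $(w,I)$, where $w\le\tau$ is a coset modulo the stabilizer of $\lambda_I$. We identify $(w,I_j)$ with $(j,w\lambda_{I_j})\in A$. If $(w,I)>(w',J)$, then either $I\supsetneq J$, or $I=J$ and $w\lambda_I<w'\lambda_I$. So our order is a linearization.

For multihomogeneous $g$ let $\cV'(g)$ be the pair of its degree and its value under M\"uller's quasi-valuation, and let $\|g\|$ be its total degree. By (a) and \cite[Proposition 9.5, Theorem 12.2]{Mue2}, both $\cV$ and $\cV'$ define complete flags in $R_{\ul d}$ with the same values in the same order. So it suffices to show $\cV\ge\cV'$.

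Let $\mu$ be the maximum of $(\cV'(x)-\cV(x))/\|x\|$ over the finitely many path vectors $x$ from which M\"uller's standard monomials are built. Expanding in these monomials, on which $\cV'$ is additive, gives
\begin{equation}\label{eq:defect}
\cV(g)\ge\cV'(g)-\|g\|\,\mu\qquad\text{for all multihomogeneous }g.
\end{equation}
Suppose that $\mu>0$, and let the maximum be attained at $x$. For suitable $N$ there is a monomial $f$ in the extremal functions of a chain with $\cV'(f)=N\cV'(x)=\cV'(x^N)$. Thus $x^N=zf+h$ with $z\in\K$ and $\cV'(h)>N\cV'(x)$. The extremal function of $(w,I)$ is a weight vector of degree $e_I$, and the only path of its weight is the straight path to $w\lambda_I$. So $\cV$ and $\cV'$ agree on extremal functions, and $\cV(f)\ge N\cV'(x)$. By \eqref{eq:defect}, both $\cV(f)$ and $\cV(h)$ are larger than
\[
N\cV'(x)-N\|x\|\,\mu=N\cV(x)=\cV(x^N),
\]
a contradiction. Hence $\mu\le0$, and \eqref{eq:defect} gives $\cV\ge\cV'$.
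\end{proof}

\subsection{Paths with non-dominant directions}

\begin{example}
Let $\mathfrak g=\mathfrak{sl}_n$, $m=1$, and let $\tau$ be the longest element. Let $y_1\cdots y_s$ be a lattice word of weight $\lambda$, and let $\gamma_j$ be the weight of the $y_j$-th standard basis vector of $\K^n$. With $\ul n(d)=(d,\dots,d)$ this is a path system, and its tableaux are $s\times n$ matrices. The values of degree one are the words in the connected component of $y_1\cdots y_s$ in the crystal of words. These are the words with the same Robinson-Schensted recording tableau.
\end{example}

\begin{example}\label{ex:NZ}
Let $\mathfrak g$ be arbitrary, $m=1$, and let $\tau=s_{i_r}\cdots s_{i_1}$ be reduced. Choose an integer $K\ge\hgt(\lambda-\tau\lambda)$ such that $K\rho-\lambda$ is dominant. Let $\eta$ be the zigzag path with vertices
\[
0,\ K\rho,\ K(\rho-\omega_{i_r}),\ K\rho,\ \dots,\ K(\rho-\omega_{i_1}),\ K\rho,\ \lambda,
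\]
and put $\eta_d=d\eta$. Every $b\in\cB(d\lambda)_\tau$ has height at most $dK$. So on $b$ and its truncations, $\phi_{dK\rho}$ is the identity and $\phi_{dK(\rho-\omega_i)}=\tr_{i,0}$. Let $(x_1,\dots,x_r)=\str^*b$ for the word $(i_1,\dots,i_r)$. By Lemma~\ref{lem:zigzag}, the path $\pi_b^{\eta_d}$ moves by $dK\omega_{i_k}-x_k\alpha_{i_k}$ in the column which leaves the vertex $dK(\rho-\omega_{i_k})$. Hence it has velocity $s_{i_k}\omega_{i_k}$ for the time $x_k$ and velocity $\omega_{i_k}$ for the time $dK-x_k$. In all other columns it keeps the velocity of $\eta_d$.

The tableau is therefore an injective linear function of $(d,\str^*b)$. By Theorem~\ref{thm:basis}\ref{Bb}, the quasi-valuation $\cV$ is a valuation. Its Newton-Okounkov body is, up to this linear map, the Nakashima-Zelevinsky polytope, which Fujita and Naito~\cite{FN17} obtained from a valuation on a Bott-Samelson variety.
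\end{example}

\appendix

\section{A lemma on families of subspaces}

The following is a linear version of Tits' theorem that a subset of a building which is isometric to a subset of an apartment lies in an apartment (cf.\ \cite[Theorem 3.6]{Ron89}).

\begin{lemma}\label{lem:apartment}
Let $V$ be a vector space of dimension $n$. Let $(U_k,S_k)$ be a possibly infinite family of subspaces $U_k\subseteq V$ and subsets $S_k\subseteq\set{1,\dots,n}$ with
\[
\dim(U_k\cap U_l)=\#(S_k\cap S_l)\qquad\text{for all }k,l,
\]
including $k=l$. Suppose that the $U_k$ include a complete flag. Then $V$ has a basis $p_1,\dots,p_n$ such that each $U_k$ is spanned by the $p_j$ with $j\in S_k$.
\end{lemma}
\begin{proof}
We use induction on $n$. The sets attached to the flag $V_1\subset\dots\subset V_n$ are nested, so we may assume that $V_j$ has the set $\set{1,\dots,j}$. For a subspace $U$ let $S(U)$ be the set of all $j$ such that $U$ meets $V_j\setminus V_{j-1}$. It has $\dim U$ elements, and $S(U_k)=S_k$ by hypothesis. Hence $S(U_k+U_l)$ contains $S_k\cup S_l$, and equality holds by dimension. In particular,
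\begin{equation}\label{eq:line}
V_1\subseteq U_k+U_l\quad\Longleftrightarrow\quad1\in S_k\cup S_l.
\end{equation}
So the image of $U_k+U_l$ in $V/V_1$ has dimension $\#((S_k\cup S_l)\setminus\set1)$. Therefore the images of the $U_k$, with the sets $S_k\setminus\set1$, again satisfy the hypothesis. Let $\overline p_2,\dots,\overline p_n$ be a basis of $V/V_1$ given by induction, and let $p_1$ span $V_1$.

Fix $j\ge2$. If $j\in S_k$ and $1\notin S_k$, then $\overline p_j$ has a unique lift in $U_k$. The lifts for two such indices $k,l$ differ by an element of $V_1\cap(U_k+U_l)$, which is zero by \eqref{eq:line}. Let $p_j$ be this common lift, or any lift if there is no such index. If both $1$ and $j$ lie in $S_k$, then every lift lies in $U_k$. Thus $p_j\in U_k$ whenever $j\in S_k$, and these vectors span $U_k$ by dimension.
\end{proof}

\end{document}
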